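\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,array}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\p}{\mathfrak p}
\newcommand{\n}{\mathfrak n}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Strict unimodality for Frobenius maximal parabolics:\\
a proof by Euclid's squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Coll's theorem that the Ooms
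multiplicities of a Frobenius maximal parabolic $W(a,b)$ of type~$A$ are
strictly unimodal. The Euclidean algorithm cuts the $a\times b$ nilradical into
squares. The grading on the $k$th square is the grading of a smaller general
linear algebra, shifted by~$k$. This writes each first difference of the
multiplicities as a sum over the squares. By induction every term is
nonnegative, and the $j$th square makes the $j$th difference positive. The same
induction reproves the unimodality theorem of Giaquinto, Irving, Lauve, and
Mastnak for the ambient $\gl_{a+b}$. Log-concavity is not treated.
\end{abstract}

\section{Introduction}

Let $\mathfrak g$ be a complex Lie algebra of finite dimension. One calls
$\varphi\in\mathfrak g^*$ a \emph{Frobenius functional} when the form
$B_\varphi(x,y)=\varphi([x,y])$ has zero radical. Its \emph{principal element}
is the unique $h\in\mathfrak g$ with $\varphi([h,y])=\varphi(y)$ for all $y$.
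When $\mathfrak g$ is algebraic, the eigenvalues of $\ad h$ and their
multiplicities are the same for every Frobenius functional \cite{Ooms,GG}. They
form the \emph{Ooms spectrum} of $\mathfrak g$. This invariance, which is part of
the definition, is the only result that we quote without proof.

Inside $\gl_{a+b}$, consider the subalgebras
\begin{equation}\label{eq:blocks}
 \p=\left\{\begin{pmatrix}X&Z\\0&Y\end{pmatrix}\right\},\qquad
 \n=\left\{\begin{pmatrix}0&Z\\0&0\end{pmatrix}\right\},\qquad
 W(a,b)=\p\cap\mathfrak{sl}_{a+b},
\end{equation}
where the diagonal blocks have sizes $a$ and $b$. The maximal parabolic $W(a,b)$
has a Frobenius functional if and only if $\gcd(a,b)=1$ \cite{Ela,DK}. The
\emph{parent} of a positive coprime pair $(a,b)$ is $(a-b,b)$ if $a\ge b$, and
$(a,b-a)$ if $a<b$. Passing repeatedly to the parent leads to $(1,1)$ and then
to the \emph{root} $(0,1)$, where we stop.

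Strict unimodality of the multiplicities was conjectured for all Frobenius
seaweeds of type~$A$ by Coll, Magnant, and Wang~\cite{CMW}, and Mayers and
Russoniello~\cite{MR} obtained unimodality in several families. The conjecture
fails for general parabolics~\cite{Coll2}. For maximal parabolics, Giaquinto,
Irving, Lauve, and Mastnak~\cite{GILM} proved weak unimodality, both on $W(a,b)$
and on $\gl_{a+b}$. They use good gradings and the unimodality theorem for fence
posets~\cite{OR}. The strict statement is due to
Coll~\cite[Theorem~1.1]{Coll}, and our purpose is to prove it more simply.

\begin{theorem}[Strict unimodality]\label{thm:main}
Let $(a,b)$ be a positive coprime pair, $n$ steps from the root. The Ooms
spectrum of $W(a,b)$ consists of the integers $1-n,\ldots,n$. Their
multiplicities satisfy $m(j)=m(1-j)$ and
\[
 m(1-n)<\cdots<m(0)=m(1)>\cdots>m(n).
\]
\end{theorem}

The proof in \cite{Coll} derives a recursion from residue chains in a meander and
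then follows four truncated polynomials through the Euclidean algorithm. A
compatibility identity removes the subtractions, and a four-part induction
controls supports and coefficient bounds. Our induction has one hypothesis: the
multiplicities $g(j)$ on $\gl_{a+b}$ satisfy $g(0)>g(1)\ge g(2)\ge\cdots$. The
argument rests on the formula
\[
 m(j)-m(j+1)=\sum_{k=1}^n\bigl(g_k(j-k)-g_k(j+k)\bigr),
\]
in which each $g_k$ is the function $g$ of a smaller pair, and on a companion
formula for $g(j)-g(j+1)$. The signs then come from $|j-k|\le j+k$.

Several ingredients are known. The recursion \eqref{eq:moves} appears in
histogram form in \cite{GILM} and \cite[Corollary~2.3]{Coll}, and it reflects
Panyushev's reduction~\cite{Pan}. Frobenius functionals were built along the
Euclidean algorithm by Gerstenhaber and Giaquinto~\cite{GG2} and by Burban and
Henrich~\cite[Section~7]{BH}. Proposition~\ref{prop:principal} is a version of
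their constructions. Identities \eqref{eq:dm} and \eqref{eq:step} occur in
polynomial form in \cite[Section~5]{Coll}, and a comparison of shifted symmetric
sequences like ours is used for an explicit three-block family in
\cite[Section~4]{Coll2}. What we add is the observation that iterating
\eqref{eq:step} leaves only the functions $g$ of smaller pairs, so that
\eqref{eq:dg} closes the induction.

Section~\ref{sec:euclid} finds a principal element. Section~\ref{sec:symmetry}
expresses first differences through the nilradical, and
Section~\ref{sec:squares} cuts the nilradical into squares and proves the
theorem. Section~\ref{sec:remaining} comments on log-concavity.

\section{The Euclidean algorithm and the principal element}\label{sec:euclid}

From now on, a \emph{pair} is a positive coprime pair or the root. At the root,
$\p=\gl_1$ and $\n=W(0,1)=0$. Primes denote the objects attached to the parent.

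Each pair has a \emph{potential} $\psi\in\Z^{a+b}$, which we write as two blocks
of lengths $a$ and $b$. The root has an empty first block and second block $(0)$.
If $\psi'=(u\mid v)$, put
\begin{equation}\label{eq:moves}
 \psi=\begin{cases}
 (u,v\mid v-1),&a\ge b,\\
 (u+1\mid u,v),&a<b,
 \end{cases}
\end{equation}
where $\pm1$ is added to every entry. We call $v$ in the first case, and $u$ in
the second, the \emph{copied block}. It has length $\min(a,b)\ge1$. Let
$h=\diag\psi$.

\begin{proposition}[Principal element]\label{prop:principal}
The algebra $W(a,b)$ has a Frobenius functional whose principal element is the
traceless part of $h$.
\end{proposition}

\begin{proof}
We construct a matrix $E\in\gl_{a+b}$ such that
\begin{equation}\label{eq:E}
 [E,h]=E,\qquad\text{and every $x\in\p$ with $[E,x]\in\n$ is scalar.}
\end{equation}
At the root take $E=0$. For any other pair, let $x\in\p$ have blocks $X,Y,Z$ as
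in \eqref{eq:blocks}, and suppose that $[E,x]\in\n$ for the matrix $E$ defined
below.

If $a\ge b$, let $\pi$ be the $b\times a$ matrix $(0\ \ I_b)$ and put
\[
 E=\begin{pmatrix}E'&0\\ \pi&0\end{pmatrix},\qquad\text{so that}\qquad
 [E,x]=\begin{pmatrix}[E',X]-Z\pi&E'Z\\ \pi X-Y\pi&\pi Z\end{pmatrix}.
\]
The equation $\pi X=Y\pi$ says that $X$ lies in $\p'$ and has lower diagonal
block $Y$. The equation $\pi Z=0$ says that $Z\pi\in\n'$. Since $[E',X]=Z\pi$,
induction shows that $X$ is scalar. Hence $Y$ is the same scalar and $Z=0$.

If $a<b$, let $\iota$ be the $b\times a$ matrix $\binom{I_a}{0}$ and put
\[
 E=\begin{pmatrix}0&0\\ \iota&E'\end{pmatrix},\qquad\text{so that}\qquad
 [E,x]=\begin{pmatrix}-Z\iota&-ZE'\\ \iota X-Y\iota&[E',Y]+\iota Z\end{pmatrix}.
\]
Now $Y$ lies in $\p'$ and has upper diagonal block $X$, and
$[E',Y]=-\iota Z\in\n'$. Again $x$ is scalar. In both cases, the displayed
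commutator formula with $h$ in place of $x$ gives $[E,h]=E$, by \eqref{eq:moves}
and $[E',h']=E'$. This proves \eqref{eq:E}.

Put $\varphi(y)=\tr(Ey)$, so that $B_\varphi(x,y)=\tr([E,x]y)$. If $x\in W(a,b)$
is in the radical, then $[E,x]$ is orthogonal under the trace form to
$W(a,b)\oplus\C I=\p$. Thus $[E,x]\in\n$, so $x$ is a traceless scalar and $x=0$.
Finally, $\varphi([h,y])=\tr([E,h]y)=\varphi(y)$.
\end{proof}

\section{Symmetry and first differences}\label{sec:symmetry}

The matrix unit $e_{st}$ is an eigenvector of $\ad h$ with eigenvalue
$\psi_s-\psi_t$. Let $m(j)$, $\nu(j)$, and $g(j)$ be the multiplicities of
$j\in\Z$ on $W(a,b)$, $\n$, and $\gl_{a+b}$, respectively. For an integer vector
$w$, put
\[
 g_w(j)=\#\{(s,t):w_s-w_t=j\}.
\]
This is an even function of $j$, it is unchanged when a constant is added to $w$,
and $g=g_\psi$. Write $\delta(0)=1$ and $\delta(j)=0$ for $j\ne0$.

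\begin{lemma}[First differences]\label{lem:diff}
We have $m(j)=m(1-j)$ for all $j$. For $j\ge0$,
\begin{align}
 m(j)-m(j+1)&=\nu(j)-\nu(-j),\label{eq:dm}\\
 g(j)-g(j+1)&=\delta(j)+\nu(j)-\nu(-j-1).\label{eq:dg}
\end{align}
\end{lemma}

\begin{proof}
The symmetry is Ooms's duality~\cite{Ooms}. If $x,y\in W(a,b)$ have eigenvalues
$i,j$, then $\varphi([x,y])=\varphi([h,[x,y]])=(i+j)\varphi([x,y])$. So
$B_\varphi$ pairs the eigenspaces for $j$ and $1-j$ perfectly.

The decomposition $\gl_{a+b}=\C I\oplus W(a,b)\oplus\n^{\mathsf T}$ gives
\begin{equation}\label{eq:one}
 g(j)=\delta(j)+m(j)+\nu(-j).
\end{equation}
Replacing $j$ by $-j$ and using the symmetries of $g$ and $m$, we also get
\begin{equation}\label{eq:two}
 g(j)=\delta(j)+m(j+1)+\nu(j).
\end{equation}
Comparing these two expressions gives \eqref{eq:dm}. Subtracting \eqref{eq:one}
at $j+1$ from \eqref{eq:two} at $j$ gives \eqref{eq:dg}.
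\end{proof}

\section{Euclid's squares and strict unimodality}\label{sec:squares}

\begin{lemma}[Tiling by squares]\label{lem:squares}
If $(a,b)$ is $n$ steps from the root, then
\begin{equation}\label{eq:tiling}
 \nu(j)=\sum_{k=1}^n g_k(j-k)\qquad(j\in\Z),
\end{equation}
where each $g_k$ is the function $g$ of a pair with sum less than $a+b$.
\end{lemma}

\begin{proof}
The number $\nu(j)$ counts the ways to obtain $j$ as an entry of the first block
of $\psi$ minus an entry of the second. In either case of \eqref{eq:moves}, these
differences are the numbers $u_s-v_t+1$ together with the numbers $w_s-w_t+1$,
where $w$ is the copied block. Therefore
\begin{equation}\label{eq:step}
 \nu(j)=g_w(j-1)+\nu'(j-1).
\end{equation}
Iterating down to the root, where $\nu=0$, gives \eqref{eq:tiling} with
$g_k=g_{w}$ for the block $w$ copied in the $k$th step from $(a,b)$.

At the root, the nonempty block is the whole potential. In \eqref{eq:moves}, one
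block of $\psi$ is $\psi'$ and the other is a translate of a block of $\psi'$. By
induction, every nonempty block is a translate of the whole potential of some
pair. This applies to each copied block, and a copied block has fewer than $a+b$
entries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substitute \eqref{eq:tiling} into Lemma~\ref{lem:diff}. Since each $g_k$ is even,
we obtain, for $j\ge0$,
\begin{align}
 g(j)-g(j+1)&=\delta(j)+\sum_{k=1}^n\bigl(g_k(|j-k|)-g_k(j+k+1)\bigr),
 \label{eq:G}\\
 m(j)-m(j+1)&=\sum_{k=1}^n\bigl(g_k(|j-k|)-g_k(j+k)\bigr).\label{eq:M}
\end{align}
We claim that every pair satisfies
\begin{equation}\label{eq:peak}
 g(0)>g(1)\ge g(2)\ge\cdots.
\end{equation}
Use induction on $a+b$. At the root, $g=\delta$. For any other pair, each $g_k$
satisfies \eqref{eq:peak} by the induction hypothesis. As $|j-k|\le j+k$, every
term of the sum in \eqref{eq:G} is nonnegative, which proves the claim.

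For the same reason, every term in \eqref{eq:M} is nonnegative. If $1\le j\le n$,
the term $k=j$ is $g_j(0)-g_j(2j)>0$. Hence
\[
 m(1)>m(2)>\cdots>m(n)>m(n+1).
\]
Each step of \eqref{eq:moves} increases $\max\psi-\min\psi$ by at most one, so
$m(j)=0$ for $j>n$. The symmetry $m(j)=m(1-j)$ completes the proof.
\end{proof}

Inequality \eqref{eq:peak} contains the unimodality theorem for $\gl_{a+b}$ of
\cite[Theorem~1.1(2)]{GILM}.

\begin{example}
The pair $(5,3)$ has $n=4$. Starting from the root, the potentials are
\[
 (\ \mid0),\quad(0\mid-1),\quad(0,-1\mid-2),\quad(1,0\mid0,-1,-2),\quad
 (1,0,0,-1,-2\mid-1,-2,-3).
\]
The eigenvalues on $\n$ fill the rectangle
\[
 \left(\begin{array}{rr|r}
 2&3&4\\ \cline{3-3}
 1&2&3\\ \hline
 1&\multicolumn{1}{r}{2}&3\\
 0&\multicolumn{1}{r}{1}&2\\
 -1&\multicolumn{1}{r}{0}&1
 \end{array}\right).
\]
Its squares have sides $3,2,1,1$, and the entries of the $k$th square are
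distributed symmetrically about $k$. By \eqref{eq:dm}, the differences
$m(j)-m(j+1)$ for $j=1,2,3,4$ are $3,4,3,1$. The multiplicities of $-3,\ldots,4$
are therefore $(1,4,8,11,11,8,4,1)$.
\end{example}

\section{A remark on log-concavity}\label{sec:remaining}

Put $G_k(z)=\sum_jg_k(j)z^j$. Summing \eqref{eq:M} gives
$m(j)=\sum_k\sum_{i=j-k}^{j+k-1}g_k(i)$ for $j\ge0$, and both sides are invariant
under $j\mapsto1-j$. Thus the whole spectrum has the positive expansion
\[
 \sum_jm(j)z^j=\sum_{k=1}^n\bigl(z^{1-k}+z^{2-k}+\cdots+z^k\bigr)G_k(z).
\]
Mayers and Russoniello~\cite{MR} conjectured that these coefficients are always
log-concave, and \cite{Coll} proves this for several infinite families. Addition
does not preserve log-concavity, so the expansion does not by itself recover
those results or settle the conjecture.

\end{document}
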